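\documentclass[onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\Ws}{W_{sum}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{The Capacity of Secure Aggregation with Arbitrary Linear Keys, Collusion Patterns, and Networks}
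\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Secure aggregation lets the server of a federated learning system compute the sum of the users' updates without learning anything else. It consumes correlated keys held by the users. Its fundamental limits are known when a trusted party designs the keys, and in several symmetric models. For a given asymmetric key structure, even one made of pairwise keys, only feasibility has been characterized.
In this paper, we determine the capacity for every linear key structure and every collusion pattern. It is the minimum, over coalitions and over partitions $\cP$ of the honest users, of the conditional dual total correlation of the keys divided by $|\cP|-1$. More generally, we find the least leakage to each coalition that any interactive protocol can achieve at any rate, and we show that a single one-round scheme attains all these minima at once.
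The same formula gives the capacity of hierarchical and decentralized aggregation. We also determine the per-channel capacity region of an arbitrary network of private channels under arbitrary collusion, with or without a server, and we give an explicit Vandermonde scheme that approaches capacity for all groupwise keys. Finally, we show that linearity cannot be dropped: for general keys, the formula can exceed the capacity by a factor of order $\sqrt N$ or more, where $N$ is the number of users.
\end{abstract}

\section{Introduction}
Federated learning (FL) trains a shared model on data that stay with the users \cite{McMahan}. In each iteration, the users compute local updates and a server adds them up. Since an individual update can expose the data behind it \cite{Leak}, the server should learn the sum and nothing more.

Secure aggregation, introduced for FL by Bonawitz \textit{et al.} \cite{Bonawitz}, provides this guarantee in two phases. The users first obtain correlated keys. Each user then adds a key-dependent mask to its update, and the masks cancel in the sum. Under information-theoretic security, keys can be neither reused nor stretched. The basic question is therefore how much aggregation a given supply of keys can support.

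Three works are closest to this paper. Zhao and Sun \cite{ZS} answered the question when a trusted third party (TTP) designs the keys, and when every $G$ users share a key of the same size and any $T$ users may collude. For arbitrary key-sharing groups and coalitions, they showed that aggregation is feasible exactly when the key hypergraph of the honest users is always connected. Yi, Zhu, Wan, and Tang \cite{YZWT}, whose paper is our starting point, asked for the limits under general key distribution. They considered one round of key exchange on a complete network of $N$ users with any $T$ colluders. They proved that the optimal randomness and communication for this exchange are both $\frac{N(N-1)}{N-T}$ per input symbol, and they gave an explicit scheme. Sun \cite{Sun} recently showed that the same communication is optimal for fully interactive summation on the complete network, a problem that goes back to \cite{CK}, and he determined the randomness needed by each party. Other studies treat hierarchical aggregation \cite{HSA,Lu}, decentralized aggregation \cite{DSA}, weak security \cite{Weak}, controlled leakage \cite{Chou}, and user dropouts \cite{ZSdrop,ZWC}.

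Real systems are seldom symmetric. Users share keys with few neighbors, key sizes differ, and only certain coalitions are plausible. To our knowledge, the following questions are open.
\begin{itemize}
\item What rate does a \emph{given} key structure support against a \emph{given} family of coalitions? Do interaction or nonlinear coding help, and must security against one coalition be traded for security against another?
\item Which individual channel rates suffice on a general network? The results of \cite{YZWT,Sun} concern the total communication on the complete network.
\item Are there explicit schemes beyond symmetric pairwise keys? The lack of explicit constructions is emphasized in \cite{YZWT}.
\end{itemize}

The main contributions of this paper answer these questions.
\begin{enumerate}
\item For every linear key structure, we characterize the entire tradeoff between the rate and the leakages to all coalitions (Theorem \ref{th:main}). The central step is a dichotomy: generic zero-sum masks are either perfect, or they exhaust all the correlation across some partition of the honest users. The formula extends to hierarchical and decentralized systems (Theorem \ref{th:arch}).
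\item We determine the per-channel capacity region of every network of private unicast or multicast channels, for every collusion pattern (Theorem \ref{th:net}). The region does not change when the server is removed, because the messages of one stage can serve as the keys of the next.
\item We give an explicit scheme that approaches capacity for arbitrary groupwise keys and does not depend on the collusion pattern (Theorem \ref{th:explicit}).
\item We prove that the formula is an upper bound for all key distributions, and that it is not tight within any constant factor for general keys (Theorem \ref{th:gap}).
\end{enumerate}

We use several known ideas. Dual total correlation is due to Han \cite{Han}, and its monotonicity under public discussion to Cerf, Massar, and Schneider \cite{CMS}. Our formula is dual to the partition formula for secret key agreement \cite{CN,CZ}. The dichotomy combines a perturbation argument of Flanders \cite{Flanders} with a stabilizer argument of the kind used for products of codes \cite{MZ}. For pairwise keys, the resulting rank formula is the classical one for unions of graphic matroids \cite{Whiteley}. The explicit scheme uses the folded Wronskian as in \cite{GK}, together with a partition argument from list decoding \cite{ChenZhang}.

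Section \ref{sec:model} defines the problem, and Section \ref{sec:main} states and discusses the results. Sections \ref{sec:ach} and \ref{sec:conv} contain the achievability and converse proofs. Section \ref{sec:concl} concludes, and the appendix proves Theorem \ref{th:gap}.

\subsubsection*{Notation}
We write $[n]=\{1,\ldots,n\}$ and measure entropy in $q$-ary units. For $\cB\subseteq[N]$, let $W_{\cB}=(W_n)_{n\in\cB}$ and $\bar W_{\cB}=\sum_{n\in\cB}W_n$, and likewise for other letters. A \emph{grouping} $\cQ$ is a nonempty family of disjoint nonempty subsets of $[N]$, called blocks. When a grouping is under discussion, $\cH$ denotes the union of its blocks (the honest users) and $\cT=[N]\setminus\cH$ (the coalition). We put $\bar W_{\cQ}=(\bar W_{\cB})_{\cB\in\cQ}$. We write $\cP\succeq\cQ$ if $\cP$ equals $\cQ$ or arises from it by merging blocks.

\section{Problem Formulation}\label{sec:model}
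The system has one server and $N\ge2$ users, all honest but curious. The inputs $W_1,\ldots,W_N$ are independent and uniform on $\F_q^L$, and the server wants $\Ws=\bar W_{[N]}$.
\begin{itemize}
\item \emph{Key distribution phase:} We describe this phase by its outcome. A \emph{key structure} is a tuple $(Z_1,\ldots,Z_N)$ of finite random variables. User $n$ receives its component $Z_n^M$ of $M$ independent copies. The structure is \emph{linear} if $Z_n=\mathbf G_n\zeta$ for matrices $\mathbf G_n$ over $\F_q$ and a uniform $\zeta\in\F_q^d$. It is \emph{groupwise} if there is a family $\cE$ of user sets, each of size at least two, and the users of each $e\in\cE$ share an independent key of $k_e$ uniform symbols. Groupwise keys, zero-sum keys from a TTP, Shamir shares, and all their combinations are linear.
\item \emph{Input aggregation phase:} User $n$ holds $V_n=(W_n,Z_n^M,U_n)$, where $U_n$ is finite private randomness. The inputs, the variables $U_n$, and the tuple of all keys are mutually independent. The users speak in a fixed order for any finite number of rounds. Each message is a function of the speaker's $V_n$ and all earlier messages. The server sees the whole transcript $X$.\footnote{Messages from the server add nothing. The users can compute them from the transcript, and a user can publish any random symbols that the server needs.}
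\end{itemize}
A scheme is judged by two criteria.
\begin{itemize}
\item \textbf{Correctness:} The server computes an estimate $\hat W$ from $X$, with error probability $\epsilon=\Pr[\hat W\ne\Ws]$.
\item \textbf{Security:} The leakage for a grouping $\cQ$ is
\begin{equation}\label{eq:leak}
\Lambda_{\cQ}=I(\bar W_{\cQ};X\mid\Ws,V_{\cT}).
\end{equation}
\end{itemize}
If all blocks are singletons, we call $\cQ$ the \emph{standard grouping} of $\cT$. Then $\Lambda_{\cQ}=0$ is the usual security constraint against the server and $\cT$ \cite{ZS,YZWT}. Merging the unprotected honest users into one block gives the weak security of \cite{Weak}.

\begin{Definition}
A tuple $(R,(\lambda_{\cQ})_{\cQ})$ is \emph{achievable} if some sequence of schemes has $M\to\infty$, $L/M\to R$, $\epsilon\to0$, and $\limsup\Lambda_{\cQ}/M\le\lambda_{\cQ}$ for all $\cQ$. For a family $\fQ$ of groupings, the \emph{capacity} $C(\fQ)$ is the supremum of the rates $R$ achievable with $\lambda_{\cQ}=0$ for all $\cQ\in\fQ$.
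\end{Definition}

We also consider three other architectures. A \emph{collusion pattern} $\fT$ is any family of proper subsets of $[N]$. An observation $O$ \emph{reveals only the sum} to $\cT$ if $I(W_{[N]};O\mid\Ws,V_{\cT})=o(L)$. It \emph{reveals nothing} if $I(W_{[N]};O\mid V_{\cT})=o(L)$, which is the stronger condition. The requirements below apply to every $\cT\in\fT$, and the error probability must vanish.
\begin{enumerate}
\item \emph{Decentralized aggregation.} There is no server, and every user $n$ decodes $\Ws$ from $(X,V_n)$. Coalitions are nonempty, and $X$ must reveal only the sum.
\item \emph{Hierarchical aggregation.} The users are partitioned into clusters $\cC_u$, each with a relay. User $n$ sends a function $X_n$ of $V_n$ to its relay. Relay $u$ sends a function $Y_u$ of $X_{\cC_u}$ to the server, which decodes from $(Y_u)_u$. The tuple $(Y_u)_u$ must reveal only the sum, and each $X_{\cC_u}$ must reveal nothing. We assume that every coalition leaves honest users in at least two clusters, since otherwise a relay would learn their sum.
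\item \emph{Aggregation over a network.} There are no initial keys, and $\emptyset\in\fT$. Each set $e$ in a family $\cE$, with $|e|\ge2$, is a private channel: what one member sends on it is heard exactly by the members. The users follow any fixed finite schedule, in which $e$ carries $L_e$ symbols in total. Each message is a function of the sender's $V_n$ and what it has heard. \emph{With a server}, there is also a free public channel, from which the server decodes. \emph{Without a server}, there is no public channel, and user $1$ decodes. The public messages and the messages on channels meeting $\cT$ must together reveal only the sum. Without a server, they must reveal nothing if $1\notin\cT$.
\end{enumerate}
In the first two models, the capacity is again the supremum of the limits of $L/M$. In the third, $(r_e)_{e\in\cE}$ is achievable if there are schemes with $L\to\infty$ and $\limsup L_e/L\le r_e$ for all $e$.

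\section{Main Results}\label{sec:main}
Let $g(\cB)=H(Z_{\cB}\mid Z_{[N]\setminus\cB})$ be the key entropy that is exclusive to $\cB$. Define
\begin{equation}\label{eq:D}
D(\cP)=g(\cH)-\sum_{\cB\in\cP}g(\cB),\qquad
\Gamma(\fQ)=\min_{\cQ\in\fQ}\ \min_{\cP\succeq\cQ,\,|\cP|\ge2}\ \frac{D(\cP)}{|\cP|-1},
\end{equation}
where an empty minimum is $\infty$. The quantity $D(\cP)$ is the dual total correlation of $(Z_{\cB})_{\cB\in\cP}$ given $Z_{\cT}$.

\begin{Theorem}\label{th:main}
For every linear key structure over any finite field $\F_q$, a tuple $(R,(\lambda_{\cQ})_{\cQ})$ with $R\ge0$ is achievable if and only if
\begin{equation}\label{eq:region}
\lambda_{\cQ}\ge\max_{\cP\succeq\cQ}\big\{(|\cP|-1)R-D(\cP)\big\}\quad\text{for every grouping }\cQ.
\end{equation}
In particular, $C(\fQ)=\Gamma(\fQ)$ for every family $\fQ$. For rational $R>0$, all the bounds in \eqref{eq:region} are attained at finite length by one zero-error scheme in which each user uploads a single message of $L$ symbols. Condition \eqref{eq:region} is necessary for every key structure, linear or not.
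\end{Theorem}

Several observations help to interpret this theorem.
\begin{itemize}
\item Coalitions do not compete. One scheme, chosen without knowing the collusion pattern, leaks to each coalition the least that a protocol designed for that coalition alone could leak. Interaction, nonlinear coding, and longer uploads give no gain.
\item For groupwise keys, $D(\cP)=\sum_{e\in\partial\cP}k_e$, where
\[
\partial\cP=\{e\in\cE: e\subseteq\cH,\ e\text{ meets at least two blocks of }\cP\}.
\]
The connectivity criterion of \cite{ZS} is thus the condition $\Gamma>0$.
\item Suppose that $g(\cB)=g_{|\cB|}$ depends only on $|\cB|$, and let $h=|\cH|\ge2$. Submodularity of entropy makes $\tilde g_k=g_k-kg_1$ convex, so $\tilde g_k\le\frac{k-1}{h-1}\tilde g_h$ for $1\le k\le h$. Hence $D(\cP)\ge\frac{|\cP|-1}{h-1}\tilde g_h$, with equality for singletons. The capacity against one coalition is therefore $(g_h-hg_1)/(h-1)$. For unit keys on all $G$-subsets, this is the value $\binom hG/(h-1)$ of \cite{ZS}.
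\item Let $Z^\perp$ be uniform on the tuples $(v_1,\ldots,v_N)$ with $v_n$ in the row space of $\mathbf G_n$ and $\sum_nv_n=0$. By rank--nullity, $H(Z^\perp_{\cB})=\sum_{n\in\cB}H(Z_n)-g(\cB)$, so $D(\cP)=\sum_{\cB\in\cP}H(Z^\perp_{\cB})-H(Z^\perp_{\cH})$. The capacity against one coalition thus equals the secret key capacity of the dual source $Z^\perp_{\cH}$ \cite{CN,CZ}, which is computable in polynomial time \cite{MMI}.
\end{itemize}

\begin{Example}\label{ex:hex}
Six users sit on a cycle, and neighbors share keys whose sizes alternate between $3$ and $1$. There is no collusion. The least values of $D(\cP)$ for $|\cP|=2,\ldots,6$ are $2,3,6,9,12$. Cuts bound the rate by $2$, and counting all key symbols bounds it by $12/5$. The capacity is $3/2$, and it is determined by the partition into the three pairs that share long keys.
\end{Example}

\begin{Theorem}\label{th:arch}
Fix a linear key structure and a collusion pattern $\fT$. The capacity of decentralized aggregation is $\Gamma(\fQ)$, where $\fQ$ consists of the standard groupings of the coalitions in $\fT$. The capacity of hierarchical aggregation is $\Gamma(\fQ)$, where $\fQ$ consists of the following groupings for each $\cT\in\fT$:
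\begin{itemize}
\item the \emph{server grouping}, formed by the nonempty sets $\cC_u\setminus\cT$;
\item for each $u$, the \emph{relay grouping}, formed by the singletons of $\cC_u\setminus\cT$ and the block $[N]\setminus(\cC_u\cup\cT)$.
\end{itemize}
\end{Theorem}
For symmetric groupwise keys without collusion, these two kinds of groupings give the two terms in the key rate of \cite{Lu}. The case with collusion was left open there.

\begin{Theorem}\label{th:net}
For every network $\cE$ and collusion pattern $\fT\ni\emptyset$, with or without a server, a nonnegative vector $(r_e)$ is achievable if and only if
\begin{equation}\label{eq:net}
\sum_{e\in\partial\cP}r_e\ge|\cP|-1\quad\text{for every }\cT\in\fT\text{ and every partition }\cP\text{ of }[N]\setminus\cT.
\end{equation}
The achieving schemes have zero error and zero leakage.
\end{Theorem}
Minimum-cost key distribution is therefore a linear program. Consider the complete graph with any $T\le N-2$ colluders. The uniform allocation $r_e=\frac2{N-T}$ is feasible by the symmetric case above. Averaging the singleton constraints over all $T$-sets shows that its total $\frac{N(N-1)}{N-T}$ is minimal. This recovers the communication rates of \cite{YZWT,Sun}.

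\begin{Example}
Sparse graphs do almost as well against a coalition chosen independently of the graph, which is the threat model of \cite{Bell}. Let $h=N-T\ge2$ and $0<\eta<1$, and suppose that $\pi=12\ln N/(\eta^2h)\le1$. Give each pair, independently with probability $\pi$, the rate $2/((1-\eta)\pi h)$. Fix $\cT$ with $|\cT|\le T$. A cut of the honest users whose smaller side has $j$ users contains at least $\pi jh/2$ edges on average. By the Chernoff bound, its weight falls below its weight under the uniform allocation with probability at most $N^{-3j}$. The weight of $\partial\cP$ is half the sum of the cut weights of its blocks. Hence \eqref{eq:net} holds for $\cT$ with probability at least $1-\sum_{j\ge1}N^{-2j}\ge1-2N^{-2}$. The expected total rate is $\frac{1}{1-\eta}\cdot\frac{N(N-1)}{N-T}$. If $h=\Omega(N)$, a user has only $O(\eta^{-2}\log N)$ neighbors on average.
\end{Example}

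The scheme behind Theorem \ref{th:main} has randomly chosen coefficients. For groupwise keys, explicit coefficients approach the same rates.

\begin{Theorem}\label{th:explicit}
Let each group $e\in\cE$ share $sJ_e$ key symbols, where $s\ge N-1$ and $J_e\ge|e|-1$, and let $q>\max\{L,s\sum_eJ_e\}$. The explicit masks in \eqref{eq:explicit} give zero error, and they give $\Lambda_{\cQ}=0$ for every grouping $\cQ$ such that
\begin{equation}\label{eq:slack}
(s-N+2)\sum_{e\in\partial\cP}(J_e-|e|+2)\ge(|\cP|-1)L\quad\text{for all }\cP\succeq\cQ.
\end{equation}
\end{Theorem}
Suppose that key rates $r_e$ satisfy the necessary conditions $\sum_{e\in\partial\cP}r_e\ge|\cP|-1$. Then $s=\lceil\sqrt L\rceil+N-2$ and $J_e=\lceil r_e\sqrt L\rceil+|e|-1$ satisfy \eqref{eq:slack}. The keys have $r_eL+O(\sqrt L)$ symbols, and a field of size $O(L)$ suffices. A smaller field can be replaced by an extension of degree $O(\log L)$.

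The partition formula for secret key capacity holds for all sources \cite{CN,CZ}. Our last theorem shows that secure aggregation behaves differently.

\begin{Theorem}\label{th:gap}
Let $p$ be a prime that does not divide $q$, and let $(Z_1,\ldots,Z_N)$ be uniform on the zero-sum tuples in $\F_p^N$. Let $\fQ$ contain only the standard grouping of $\emptyset$. Then
\[
\Gamma(\fQ)=\log_qp,\qquad\text{but}\qquad C(\fQ)\le\frac{3p}{\sqrt N}\,\log_qp.
\]
\end{Theorem}

\section{Proof of Theorems \ref{th:main}--\ref{th:explicit}: Achievability}\label{sec:ach}
We first reduce leakage to a rank, and then compute this rank for generic masks. Next, we remove the server and give the explicit construction. We end with a comparison with earlier results.

\subsection{Linear Coding Framework}\label{sec:frame}
Let $R=a/b$ for positive integers $a,b$. Put $\K=\F_{q^\mu}$, $L=a\mu$, and $M=b\mu$. After fixing a basis of $\K$ over $\F_q$, we have $W_n\in\K^a$ and $Z_n^M=(\mathbf I_b\otimes\mathbf G_n)\xi$, where $\xi$ is uniform on $\K^{bd}$. Let $\cV_n$ be the row space of $\mathbf I_b\otimes\mathbf G_n$ over $\K$, and let $\cV_{\cB}=\sum_{n\in\cB}\cV_n$. For any subspace $\cV$, the variable $(v\xi)_{v\in\cV}$ has entropy $\mu\dim\cV$.

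A \emph{design} is a tuple of $a\times bd$ matrices $\bE_1,\ldots,\bE_N$ over $\K$ such that the rows of $\bE_n$ lie in $\cV_n$ and $\sum_n\bE_n=\mathbf0$. The designs form a $\K$-vector space. User $n$ uploads
\[
X_n=W_n+S_n,\qquad S_n=\bE_n\xi,
\]
and the server outputs $\sum_nX_n=\Ws$. For a grouping $\cQ$, define the linear map
\[
\Phi_{\cQ}:(\K^{a})^{\cQ}\to\K^{bd}/\cV_{\cT},\qquad (u_{\cB})_{\cB\in\cQ}\mapsto\sum_{\cB\in\cQ}u_{\cB}\bar\bE_{\cB},
\]
where the $u_{\cB}$ are row vectors. Put
\[
\rho_{\cQ}=H(\bar S_{\cQ}\mid Z_{\cT}^M)=\mu\rank\Phi_{\cQ},\qquad \ell_{\cQ}=(|\cQ|-1)L-\rho_{\cQ}.
\]
Since $\sum_{\cB}\bar\bE_{\cB}=-\bar\bE_{\cT}$, every constant tuple lies in $\ker\Phi_{\cQ}$. Hence $\ell_{\cQ}\ge0$, with equality exactly when the kernel contains no other tuple.

\begin{Proposition}\label{pr:leak}
For every design and grouping, $\Lambda_{\cQ}\le I(W_{[N]};\bar X_{\cQ}\mid\Ws,V_{\cT})\le\ell_{\cQ}$.
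\end{Proposition}
\begin{IEEEproof}
The messages $X_{\cT}$ are functions of $V_{\cT}$. Given $(\xi,\bar W_{\cQ},W_{\cT})$, the tuple $X_{\cH}$ is uniform among the tuples with block sums $\bar X_{\cQ}$. So $X$ can be replaced by $\bar X_{\cQ}$ in \eqref{eq:leak}, which gives the first inequality. The entries of $\bar X_{\cQ}$ add up to $\Ws-\bar X_{\cT}$, so $H(\bar X_{\cQ}\mid\Ws,V_{\cT})\le(|\cQ|-1)L$. Also $H(\bar X_{\cQ}\mid W_{[N]},V_{\cT})=\rho_{\cQ}$. This gives the second inequality.
\end{IEEEproof}
For a standard grouping, $\bar X_{\cQ}=X_{\cH}$, so the bound holds for any input distribution.

\subsection{Optimality of Generic Encoding Matrices}
Assume that $|\K|>Na(N+1)^N$. Call a design \emph{generic} if, for every grouping $\cQ$, it maximizes $\rank\Phi_{\cQ}$ among all designs. Each maximum is witnessed by a minor, which is a nonzero polynomial of degree at most $Na$ on the space of designs. There are at most $(N+1)^N$ groupings. By the Schwartz--Zippel lemma, a uniformly random design is generic with probability at least $1-Na(N+1)^N/|\K|>0$.

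An example shows what happens when the masks are not perfect.

\begin{Example}
Take the keys of Example \ref{ex:hex} with $L=2$ and $M=1$. Each key is multiplied by a matrix, added by one holder, and subtracted by the other. Use $[\mathbf I_2\ \mathbf0]$ for the long keys, and the columns $(1,0)^{\mathsf T},(0,1)^{\mathsf T},(1,1)^{\mathsf T}$ for the short keys. The mask sums of the three pairs determine the three short keys. Given the masks, the keys of different pairs are therefore independent. Each pair contributes two more mask symbols from its long key. So $\rho=3+3\cdot2=9$ and $\ell=1$, which matches \eqref{eq:region} at $R=2$.
\end{Example}

We show that a generic design always decomposes in this way. The first lemma is the perturbation argument of \cite{Flanders}.

\begin{Lemma}\label{lem:fl}
Let $\Phi,\Phi'$ be linear maps between the same finite-dimensional $\K$-spaces. Suppose that $\rank(\Phi+t\Phi')\le r=\rank\Phi$ for all $t\in\K$, and that $|\K|\ge r+2$. Then $\Phi'(\ker\Phi)\subseteq\operatorname{im}\Phi$.
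\end{Lemma}
\begin{IEEEproof}
Suppose that $\Phi u=0$ and $\Phi'u\notin\operatorname{im}\Phi$. Choose $u_1,\ldots,u_r$ with independent images under $\Phi$. The $r+1$ vectors $\Phi'u$ and $(\Phi+t\Phi')u_i$, $i\in[r]$, are independent at $t=0$. A minor witnessing this has degree at most $r$ in $t$, so they are also independent at some $t\ne0$. For this $t$, they all lie in the image of $\Phi+t\Phi'$, because $\Phi'u=(\Phi+t\Phi')(u/t)$. This contradicts the rank assumption.
\end{IEEEproof}

\begin{Lemma}[Dichotomy]\label{lem:dich}
Fix a generic design and a grouping $\cQ$. Either $\ell_{\cQ}=0$, or there is $\cP\succeq\cQ$ with $|\cP|\ge2$ such that the keys $Z^M_{\cA}$, $\cA\in\cP$, are mutually independent given $(\bar S_{\cQ},Z^M_{\cT})$.
\end{Lemma}
\begin{IEEEproof}
Suppose that $\ell_{\cQ}>0$. Then there are $u\in\ker\Phi_{\cQ}$ and $j\in[a]$ such that the scalars $c_{\cB}=u_{\cB}(j)$ are not all equal. Form $\cP$ by merging the blocks of $\cQ$ that have the same value of $c_{\cB}$. Let $\cI$ be the span of $\cV_{\cT}$ and the rows of all $\bar\bE_{\cB}$, $\cB\in\cQ$, so that $\operatorname{im}\Phi_{\cQ}=\cI/\cV_{\cT}$.

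Take any $v_n\in\cV_n$, $n\in[N]$, with $\sum_nv_n=0$. The matrices with $v_n$ in row $j$ and zeros elsewhere form a design. Its map $\Phi'$ sends $u$ to $\sum_{\cB}c_{\cB}\bar v_{\cB}$. Since our design is generic, Lemma \ref{lem:fl} gives
\begin{equation}\label{eq:tangent}
\sum_{\cB\in\cQ}c_{\cB}\bar v_{\cB}\in\cI.
\end{equation}

Now consider the vector space
\[
\cM=\Big\{(y_{\cB})_{\cB\in\cQ}:\ y_{\cB}\in\cV_{\cB},\ \sum_{\cB}y_{\cB}\in\cI\Big\}.
\]
We claim that $(y_{\cB})\in\cM$ implies $(c_{\cB}y_{\cB})\in\cM$. Write $\sum_{\cB}y_{\cB}=\sum_{\cB}x_{\cB}+z$, with $x_{\cB}$ in the row space of $\bar\bE_{\cB}$ and $z\in\cV_{\cT}$. Since $y_{\cB}-x_{\cB}\in\cV_{\cB}$, we can choose $v_n\in\cV_n$ with $\bar v_{\cB}=y_{\cB}-x_{\cB}$ for all $\cB\in\cQ$ and $\bar v_{\cT}=-z$. These vectors sum to zero. By \eqref{eq:tangent},
\[
\sum_{\cB}c_{\cB}y_{\cB}=\sum_{\cB}c_{\cB}\bar v_{\cB}+\sum_{\cB}c_{\cB}x_{\cB}\in\cI,
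\]
which proves the claim.

It follows that $(f(c_{\cB})y_{\cB})\in\cM$ for every polynomial $f$. For $\cA\in\cP$, interpolation gives an $f$ with $f(c_{\cB})=1$ if $\cB\subseteq\cA$ and $f(c_{\cB})=0$ otherwise. Thus every element of $\cM$ satisfies $\sum_{\cB\subseteq\cA}y_{\cB}\in\cI$ for each $\cA\in\cP$. In other words, the sum of the subspaces $(\cV_{\cA}+\cI)/\cI$, $\cA\in\cP$, is direct. Multiplying dimensions by $\mu$ gives
\[
H(Z^M_{\cH}\mid\bar S_{\cQ},Z^M_{\cT})=\sum_{\cA\in\cP}H(Z^M_{\cA}\mid\bar S_{\cQ},Z^M_{\cT}),
\]
which is the stated independence.
\end{IEEEproof}

\begin{Lemma}\label{lem:rank}
For a generic design and every grouping $\cQ$, there is $\cP^*\succeq\cQ$ with
\[
\ell_{\cQ}=(|\cP^*|-1)L-MD(\cP^*).
\]
\end{Lemma}
\begin{IEEEproof}
We use induction on $|\cQ|$. If $\ell_{\cQ}=0$, as is the case when $|\cQ|=1$, take $\cP^*=\{\cH\}$. Otherwise, take $\cP$ from Lemma \ref{lem:dich}. For $\cA\in\cP$, let $\cQ_{\cA}$ consist of the blocks of $\cQ$ inside $\cA$. This is a grouping with fewer blocks, and its coalition is $[N]\setminus\cA$. We have
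\begin{align*}
Mg(\cH)-\rho_{\cQ}&\overset{(a)}{=}H(Z^M_{\cH}\mid\bar S_{\cQ},Z^M_{\cT})
\overset{(b)}{=}\sum_{\cA\in\cP}H(Z^M_{\cA}\mid\bar S_{\cQ},Z^M_{[N]\setminus\cA})\\
&\overset{(c)}{=}\sum_{\cA\in\cP}H(Z^M_{\cA}\mid\bar S_{\cQ_{\cA}},Z^M_{[N]\setminus\cA})
\overset{(d)}{=}\sum_{\cA\in\cP}\big(Mg(\cA)-\rho_{\cQ_{\cA}}\big),
\end{align*}
where $(b)$ is Lemma \ref{lem:dich}, and $(a)$, $(c)$, $(d)$ use that each $\bar S_{\cB}$ is a function of $Z^M_{\cB}$. Since $|\cQ|-1=|\cP|-1+\sum_{\cA}(|\cQ_{\cA}|-1)$, this rearranges to
\[
\ell_{\cQ}=(|\cP|-1)L-MD(\cP)+\sum_{\cA\in\cP}\ell_{\cQ_{\cA}}.
\]
By induction, $\ell_{\cQ_{\cA}}=(|\cP_{\cA}|-1)L-MD(\cP_{\cA})$ for some $\cP_{\cA}\succeq\cQ_{\cA}$. Let $\cP^*=\bigcup_{\cA}\cP_{\cA}$. Then $|\cP^*|-1=|\cP|-1+\sum_{\cA}(|\cP_{\cA}|-1)$, and $D(\cP^*)=D(\cP)+\sum_{\cA}D(\cP_{\cA})$ by \eqref{eq:D}. The lemma follows.
\end{IEEEproof}

\emph{Theorem \ref{th:main}.} By Proposition \ref{pr:leak} and Lemma \ref{lem:rank}, a generic design makes $\Lambda_{\cQ}/M$ at most the right side of \eqref{eq:region} for all $\cQ$ simultaneously. Other rates $R\ge0$ follow by continuity. If $R\le\Gamma(\fQ)$, then $\ell_{\cQ}=0$ for all $\cQ\in\fQ$.

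\emph{Theorem \ref{th:arch}.} Take a generic design with $R\le\Gamma(\fQ)$. In the decentralized model, each user broadcasts $X_n$. In the hierarchical model, relay $u$ forwards $Y_u=\bar X_{\cC_u}$. Given $V_{\cT}$, the tuple $(Y_u)_u$ is equivalent to $\bar X_{\cQ}$ for the server grouping, so Proposition \ref{pr:leak} gives security against the server. In a relay grouping, the mask sum of the block $[N]\setminus(\cC_u\cup\cT)$ is determined by $S_{\cC_u\setminus\cT}$ and $Z^M_{\cT}$. Hence $\ell_{\cQ}=0$ means that $H(S_{\cC_u\setminus\cT}\mid Z^M_{\cT})=|\cC_u\setminus\cT|L$. These masks are then uniform given the coalition's keys, and the relay learns nothing.

\emph{Theorem \ref{th:net} with a server.} Rational points are dense in the region \eqref{eq:net}, so let $k_e=ar_e$ be integers. One member of each $e$ draws $k_e$ uniform symbols of $\K$ and sends them on $e$. This creates $M=\mu$ copies of a groupwise structure with $D(\cP)\ge(|\cP|-1)a$ for all $\cP$ in \eqref{eq:net}. A generic design with $b=1$ has $\ell_{\cQ}=0$ for the standard grouping of every $\cT\in\fT$.

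\subsection{Key Recycling for Networks without a Server}
Keep the design just constructed, and let $d=\sum_ek_e$. Each of the $d$ coordinates of $\xi$ belongs to one channel, and $\bE_n$ is supported on the coordinates of channels containing $n$. For $\cT\in\fT$ and $\cH=[N]\setminus\cT$, call $\theta\in\K^d$ \emph{hidden} if it is supported on channels $e\subseteq\cH$. The identity $\rank\Phi_{\cQ}=(|\cH|-1)a$ says that
\begin{equation}\label{eq:onto}
\theta\mapsto(\bE_n\theta)_{n\in\cH}\ \text{ maps the hidden vectors onto the zero-sum tuples in }(\K^a)^{\cH}.
\end{equation}
We will add the masked inputs along spanning trees, as in \cite{Sun}, and reuse the transmitted symbols as the next keys.

\emph{Trees.} We first derive a tree packing of the kind in \cite{FKK}. By \eqref{eq:onto} for $\cT=\emptyset$, the matrix obtained by stacking $\bE_1,\ldots,\bE_N$ has $(N-1)a$ independent columns. A column belonging to $e$ is a zero-sum tuple supported on $e$. It is therefore a linear combination of elementary vectors, which have $1$ in position $(n,j)$ and $-1$ in position $(n',j)$ for some distinct $n,n'\in e$ and $j\in[a]$. Replace the chosen columns, one at a time, by such elementary vectors while preserving independence. For each $j$, the resulting pairs $\{n,n'\}$ form a forest. There are $(N-1)a$ pairs in all, so we obtain $a$ spanning trees of $[N]$. Each tree edge has its own coordinate, on a channel that contains both its ends. Root all trees at user $1$.

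\emph{Protocol.} Let each input consist of $K$ pieces $W_n^1,\ldots,W_n^K\in\K^a$. In stage $t=0,\ldots,K$, a vector $\xi^t\in\K^d$ is transmitted, each coordinate on its channel. In stage $0$, every coordinate is a fresh uniform symbol drawn by a member of the channel. In stage $t\ge1$, the same holds for the coordinates not assigned to tree edges. On tree $j$, each user $n\ne1$ sends its parent the $j$-th entry of $W_n^t+\bE_n\xi^{t-1}$ plus the symbols received from its children.

Define $\bF_n$ so that the $j$-th entry of $\bF_n\xi^t$ is the sum of the symbols that $n$ receives on tree $j$, minus the symbol it sends there. Then $\sum_n\bF_n=\mathbf0$, and $\bF_n$ is supported on channels containing $n$. The protocol enforces
\begin{equation}\label{eq:stage}
W_n^t+\bE_n\xi^{t-1}+\bF_n\xi^t=0,\qquad n\ne1,\ t\in[K].
\end{equation}
The left sides, summed over all $n\in[N]$, equal $\sum_nW_n^t$. So user $1$ obtains this sum by evaluating its own left side.

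\emph{Security.} The fresh symbols determine all others through \eqref{eq:stage}. Given the inputs, $(\xi^0,\ldots,\xi^K)$ is therefore uniform on the solutions of \eqref{eq:stage}. Fix $\cT\in\fT$. Let $w$ and $\tilde w$ be input tuples that agree on $\cT$ and, if $1\in\cT$, have the same sum. We construct hidden vectors $\theta^K=0,\theta^{K-1},\ldots,\theta^0$, in this order, such that
\begin{equation}\label{eq:shift}
\bE_n\theta^{t-1}=w_n^t-\tilde w_n^t-\bF_n\theta^t,\qquad n\ne1,\ t\in[K].
\end{equation}
For $n\in\cT$, both sides vanish. If $1\in\cT$, the right sides sum to zero over $\cH$. If $1\in\cH$, the value for $n=1$ is unconstrained, and we choose it to make this sum zero. In both cases, \eqref{eq:onto} provides $\theta^{t-1}$.

By \eqref{eq:shift}, adding $(\theta^0,\ldots,\theta^K)$ is a bijection from the solutions for $w$ to the solutions for $\tilde w$. It changes no symbol on a channel meeting $\cT$, and these symbols include all the randomness of $\cT$. So the coalition's view has the same distribution under $w$ and $\tilde w$. Channel $e$ is used at rate $r_e(K+1)/K$, and letting $K\to\infty$ completes the achievability of Theorem \ref{th:net}.

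\subsection{Explicit Construction for Groupwise Keys}
We use the framework of Section \ref{sec:frame} with $\mu=b=1$ and $a=L$. Let $\gamma$ generate $\F_q^*$. For $e\in\cE$ and $i\in[J_e]$, let $I_{e,i}$ be a run of $s$ consecutive powers of $\gamma$, with all runs disjoint. Label the key symbols of $e$ as $\xi_\alpha$, $\alpha\in\bigcup_iI_{e,i}$. List $e$ as $n_0,n_1,\ldots,n_{|e|-1}$, and put
\[
\beta_{e,i,n_t}=\gamma^{i(t-1)}\quad(1\le t<|e|),\qquad \beta_{e,i,n_0}=-\sum_{t=1}^{|e|-1}\gamma^{i(t-1)}.
\]
The mask of user $n$ is
\begin{equation}\label{eq:explicit}
S_n=\sum_{e\ni n}\ \sum_{i\in[J_e]}\beta_{e,i,n}\sum_{\alpha\in I_{e,i}}\xi_\alpha\,(1,\alpha,\ldots,\alpha^{L-1})^{\mathsf T}.
\end{equation}
These masks sum to zero, so they define a design.

\begin{IEEEproof}[Proof of Theorem \ref{th:explicit}]
By Proposition \ref{pr:leak}, it suffices to show that every $u\in\ker\Phi_{\cQ}$ is a constant tuple. View each $u_{\cB}$ as a polynomial of degree less than $L$, and write $u_n=u_{\cB}$ for $n\in\cB$. The kernel condition says that, for every $e\subseteq\cH$ and $i\in[J_e]$, the polynomial
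\[
f_{e,i}=\sum_{t=1}^{|e|-1}\gamma^{i(t-1)}(u_{n_t}-u_{n_0})
\]
vanishes on $I_{e,i}$.

Suppose that the differences $u_n-u_{n'}$ span a space $\mathcal U$ of dimension $r\ge1$. The $u_{\cB}$ then take at least $r+1$ distinct values. So $r\le N-1$, and there is $\cP\succeq\cQ$ with exactly $r+1$ blocks such that users in different blocks have different polynomials. If $e\in\partial\cP$, some difference $u_{n_t}-u_{n_0}$ is nonzero. As a function of $\gamma^i$, $f_{e,i}$ is then a nonzero polynomial of degree at most $|e|-2$ with coefficients in $\mathcal U$. Hence $f_{e,i}\ne0$ for at least $J_e-|e|+2$ values of $i$.

Choose a basis $b_1,\ldots,b_r$ of $\mathcal U$ consisting of monic polynomials with distinct degrees $d_1,\ldots,d_r$. Consider the folded Wronskian
\[
\Omega(x)=\det\big(b_k(\gamma^{j-1}x)\big)_{j,k\in[r]}.
\]
The coefficient of $x^{d_1+\cdots+d_r}$ is a Vandermonde determinant in the $\gamma^{d_k}$, which are distinct because $L<q$. So $\Omega\ne0$ and $\deg\Omega<rL$. If $f_{e,i}\ne0$ and $\alpha$ is among the first $s-r+1$ elements of $I_{e,i}$, then a nonzero member of $\mathcal U$ vanishes at $\alpha,\gamma\alpha,\ldots,\gamma^{r-1}\alpha$. This forces $\Omega(\alpha)=0$. Counting roots gives
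\[
(s-N+2)\sum_{e\in\partial\cP}(J_e-|e|+2)<rL=(|\cP|-1)L,
\]
which contradicts \eqref{eq:slack}.
\end{IEEEproof}

\subsection{Comparison with Existing Results}
Table \ref{tab:comp} compares the settings that have been solved. Two points deserve comment.
\begin{itemize}
\item In the symmetric models, the finest partition is the binding one, and it suffices to count keys. Example \ref{ex:hex} shows that counting keys and checking cuts do not suffice in general. Coded keys add a further difficulty, since there is no graph to decompose. Lemma \ref{lem:dich} handles both.
\item On the complete graph, the scheme of \cite{YZWT} is exactly optimal with $L=N-T$ and $q\ge N$, and these parameters are much smaller than ours. The papers \cite{YZWT,Sun} also minimize the randomness generated by the users, which Theorem \ref{th:net} does not address.
\end{itemize}

\begin{table}[htbp]
\centering
\caption{Comparison with the closest earlier results.}\label{tab:comp}
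\begin{tabular}{|l|l|l|l|}
\hline
Work & Keys or network & Collusion & Result\\ \hline
Zhao--Sun \cite{ZS} & symmetric groupwise keys & threshold & capacity\\
Zhao--Sun \cite{ZS} & any groupwise keys & arbitrary & feasibility\\
Lu \textit{et al.} \cite{Lu} & symmetric groupwise keys, with relays & none & capacity\\
Yi \textit{et al.} \cite{YZWT} & complete network, one key exchange & threshold & total communication and randomness\\
Sun \cite{Sun} & complete network, interactive & threshold & total communication, per-party randomness\\ \hline
Theorem \ref{th:main} & any linear keys & arbitrary & capacity and all leakages\\
Theorem \ref{th:arch} & any linear keys, with relays or broadcast & arbitrary & capacity\\
Theorem \ref{th:net} & any network, interactive & arbitrary & per-channel capacity region\\ \hline
\end{tabular}
\end{table}

\section{Proof of Theorems \ref{th:main}--\ref{th:net}: Converse}\label{sec:conv}
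All three converses rest on one lemma, which does not assume linearity. Once the sum is known, each block sum is determined by the others. Any uncertainty that remains about the block sums is then dual total correlation among the blocks. Public discussion cannot create such correlation \cite{CMS}, so it must come from the keys.

\begin{Lemma}\label{lem:conv}
Let $\cP$ be a grouping, and let $F=(F_1,\ldots,F_k)$. Suppose that for each $i$ there is a block $\cB\in\cP$ such that $F_i$ is a function of $(V_{\cB},V_{\cT},F_1,\ldots,F_{i-1})$. Then
\[
H(\bar W_{\cP}\mid F,V_{\cT})\le MD(\cP)+|\cP|\,H(\Ws\mid F,V_{\cT}).
\]
\end{Lemma}
\begin{IEEEproof}
For a random variable $Y$, let
\[
\Delta(Y)=H(V_{\cH}\mid Y)-\sum_{\cB\in\cP}H(V_{\cB}\mid V_{\cH\setminus\cB},Y).
\]
The chain rule gives $\Delta(Y)\ge0$. The independent inputs and private randomness cancel in $\Delta(V_{\cT})$, so $\Delta(V_{\cT})=MD(\cP)$. If $\Theta$ is a function of $(V_{\cH},Y)$, then
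\begin{equation}\label{eq:step}
\Delta(Y)-\Delta(Y,\Theta)=H(\Theta\mid Y)-\sum_{\cB\in\cP}H(\Theta\mid V_{\cH\setminus\cB},Y).
\end{equation}
Take $Y=(V_{\cT},F_1,\ldots,F_{i-1})$ and $\Theta=F_i$. At most one term of the sum is nonzero, and it is at most $H(\Theta\mid Y)$. So no message increases $\Delta$, and $\Delta(F,V_{\cT})\le MD(\cP)$.

Now take $Y=(F,V_{\cT})$ and $\Theta=\bar W_{\cP}$. The left side of \eqref{eq:step} is at most $MD(\cP)$. Each term of the sum is at most $H(\Ws\mid Y)$, because $\bar W_{\cP}$ is a function of $(\Ws,V_{\cH\setminus\cB},V_{\cT})$.
\end{IEEEproof}

Put $\delta=\epsilon L+1$. By Fano's inequality, both $H(\Ws\mid\hat W)$ and $H(\hat W\mid\Ws)$ are at most $\delta$. Note also that $H(\bar W_{\cP}\mid\Ws,V_{\cT})=(|\cP|-1)L$. So if $F$ is as in Lemma \ref{lem:conv} and $\hat W$ is a function of $(F,V_{\cT})$, then
\begin{equation}\label{eq:master}
I(\bar W_{\cP};F\mid\Ws,V_{\cT})\ge(|\cP|-1)L-MD(\cP)-N\delta.
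\end{equation}

\subsection{Converse of Theorems \ref{th:main} and \ref{th:arch}}
Let $\cP\succeq\cQ$ and $F=X$. Since $\bar W_{\cP}$ is a function of $\bar W_{\cQ}$, the left side of \eqref{eq:master} is at most $\Lambda_{\cQ}$. Dividing by $M$ and passing to the limit gives \eqref{eq:region}.

For Theorem \ref{th:arch}, fix $\cQ\in\fQ$ and $\cP\succeq\cQ$, and choose $F$ as follows.
\begin{itemize}
\item In the decentralized model, take $F=X$, and let $\hat W$ be the estimate of a member of $\cT$.
\item For a server grouping, take $F=(Y_u)_u$. Each $Y_u$ is a function of $V_{\cC_u\setminus\cT}$ and $V_{\cT}$.
\item For the grouping of relay $u$, let $F$ list the messages $X_{\cC_u}$ and then $\hat W$. The estimate is a function of $X_{\cC_u}$, $V_{\cT}$, and the data of the block $[N]\setminus(\cC_u\cup\cT)$. Appending it increases the left side of \eqref{eq:master} by at most $H(\hat W\mid\Ws)\le\delta$.
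\end{itemize}
In each case, Lemma \ref{lem:conv} applies, and security makes the left side of \eqref{eq:master} equal to $o(L)$. Hence $(|\cP|-1)R\le D(\cP)$.

\subsection{Converse of Theorem \ref{th:net}}
A scheme without a server becomes a scheme with one if user $1$ announces $\hat W$. This adds at most $\delta=o(L)$ to each leakage conditioned on $\Ws$. So we may assume that there is a server.

Fix $\cT\in\fT$ and a partition $\cP$ of $[N]\setminus\cT$. Let $F$ list, in time order, the public messages and the messages on all channels not contained in a block of $\cP$. By induction on time, everything heard by the users of a block $\cB$ is a function of $V_{\cB}$ and the entries of $F$ sent so far. The users of $\cT$ hear only entries of $F$. Thus Lemma \ref{lem:conv} applies, with $D(\cP)=0$ because there are no keys.

The list $F$ consists of the coalition's observation, which reveals only the sum, and the messages on $\partial\cP$. By \eqref{eq:master},
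\[
(|\cP|-1)L-N\delta\le I(\bar W_{\cP};F\mid\Ws,V_{\cT})\le o(L)+\sum_{e\in\partial\cP}L_e.
\]
Dividing by $L$ gives \eqref{eq:net}.

\section{Conclusion}\label{sec:concl}
We determined the capacity of secure aggregation for all linear key structures and all collusion patterns, together with the least leakage at every rate. Generic zero-sum masks are optimal against all coalitions at once. The same partition conditions govern hierarchical aggregation, decentralized aggregation, and private summation over arbitrary networks, and for groupwise keys an explicit scheme approaches them. Our results do not cover user dropouts. The capacity for nonlinear keys also remains open, and Theorem \ref{th:gap} shows that it depends on their algebraic structure.

\appendix[Proof of Theorem \ref{th:gap}]
Let $\kappa=\log_qp$. Any $N-1$ of the keys are independent and uniform, and they determine the remaining one. So $g(\cB)=(|\cB|-1)\kappa$ for nonempty $\cB$. This gives $D(\cP)=(|\cP|-1)\kappa$ and $\Gamma(\fQ)=\kappa$. Since $C(\fQ)\le\kappa$ by Theorem \ref{th:main}, we may assume that $N\ge9p^2$.

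Fix a scheme with leakage $\Lambda$, and let $\delta=\epsilon L+1$. Write $\sigma_{\cB}=\sum_{n\in\cB}Z_n^M\in\F_p^M$.

\emph{Step 1: Key sums nearly determine input sums.} The variables $V_{\cB}$ and $V_{[N]\setminus\cB}$ are independent given $\sigma_{\cB}$. Each message is a function of one of them and the earlier messages, so they remain independent given $(\sigma_{\cB},X)$. Therefore
\begin{equation}\label{eq:a1}
H(\bar W_{\cB}\mid\sigma_{\cB},X)=H(\bar W_{\cB}\mid\sigma_{\cB},X,V_{[N]\setminus\cB})\le H(\Ws\mid X)\le\delta.
\end{equation}

\emph{Step 2: Small sets of users are nearly independent.} Let $\tau(\cS)=\sum_{n\in\cS}H(V_n\mid X)-H(V_{\cS}\mid X)$. Before any message is sent, the corresponding quantity for $\cS=[N]$ equals $M\kappa$. A message from user $n$ lowers the conditional entropies of $V_n$ and $V_{[N]}$ by the same amount, and it does not raise the others. So $\tau([N])\le M\kappa$. By Han's inequality \cite{Han}, the average of $H(V_{\cS}\mid X)$ over the sets of size $m$ is at least $\frac mNH(V_{[N]}\mid X)$. Hence
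\begin{equation}\label{eq:a2}
\text{the average of }\tau(\cS)\text{ over }|\cS|=m\text{ is at most }\tfrac mNM\kappa.
\end{equation}

\emph{Step 3: The two characteristics conflict.} Take a user $n$ and disjoint $k$-sets $\cA_1,\ldots,\cA_p\subseteq[N]\setminus\{n\}$ with union $\cA$. Let $\Theta=(\sigma_{\cA_i\cup\{n\}})_{i\in[p]}$. We have
\[
\sum_{i=1}^p\sigma_{\cA_i\cup\{n\}}=\sigma_{\cA},\qquad\sum_{i=1}^p\bar W_{\cA_i\cup\{n\}}-\bar W_{\cA}=pW_n,
\]
and $p$ is invertible in $\F_q$. Applying \eqref{eq:a1} to these $p+1$ sets gives $H(W_n\mid\Theta,X)\le(p+1)\delta$. On the other hand, $W_n$ is independent of $\Ws$, so $H(W_n\mid X)\ge H(W_n\mid X,\Ws)\ge L-\Lambda$. Thus
\begin{align}
L-\Lambda-(p+1)\delta&\le I(V_n;\Theta\mid X)=H(\Theta\mid X)-H(\sigma_{\cA_1},\ldots,\sigma_{\cA_p}\mid V_n,X)\notag\\
&\le\sum_{i=1}^p\big[H(\sigma_{\cA_i\cup\{n\}}\mid X)-H(\sigma_{\cA_i}\mid X)\big]+\tau(\cA\cup\{n\}).\label{eq:a3}
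\end{align}
For the last step, note that $\tau(\cA\cup\{n\})$ is the least conditional relative entropy from the law of $V_{\cA\cup\{n\}}$ given $X$ to a product law. By data processing, it is at least the corresponding quantity for $(V_n,\sigma_{\cA_1},\ldots,\sigma_{\cA_p})$. That quantity equals $\sum_iH(\sigma_{\cA_i}\mid X)-H(\sigma_{\cA_1},\ldots,\sigma_{\cA_p}\mid V_n,X)$.

\emph{Step 4: Averaging.} Let $K=\lceil\sqrt N\rceil$, so that $pK+1\le2p\sqrt N\le N$. Let $\phi(k)\in[0,M\kappa]$ be the average of $H(\sigma_{\cB}\mid X)$ over $|\cB|=k$. For $k\in[K]$, average \eqref{eq:a3} over all choices of $n,\cA_1,\ldots,\cA_p$ and use \eqref{eq:a2}. This gives
\[
L-\Lambda-(p+1)\delta\le p\big(\phi(k+1)-\phi(k)\big)+\frac{2p}{\sqrt N}M\kappa.
\]
When we average over $k\in[K]$, the first term on the right telescopes to at most $pM\kappa/K$. Hence $L-\Lambda-(p+1)\delta\le3pM\kappa/\sqrt N$. Since $\Lambda$ and $\delta$ are $o(M)$, the theorem follows.

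\end{document}
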